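\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
{\Large \textbf{Gravitational Fluctuations of Moyal Space}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm

\begin{center}
\textbf{Abstract}
\end{center}

\vskip.3cm Among vielbeins with bounded derivatives, those whose Dirac operator
defines a spectral triple over the Moyal algebra of $\R_\theta^n$ are
determined. They include all asymptotically flat ones, and no isometry is
needed. The spectral action is evaluated at finite $\theta$, and the
$\Lambda^2$ term of its local form is shown to measure the ADM mass.
\vskip1cm

A noncompact noncommutative space is described by a triple $(\A,H,D)$, in which
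the involutive algebra $\A$ acts on the Hilbert space $H$, the self-adjoint
operator $D$ has bounded commutators with $\A$, and $f(D+i)^{-1}$ is compact for
$f\in\A$ \cite{Connes,GGISV}. For the deformed plane $\R^n_\theta$ the standard
choice is
\[
\A=\left(\mathcal{S}(\R^n),\ast\right),\quad H=L^2(\R^n,\mathbb{C}^N),\quad
D_0=\gamma^\mu p_\mu ,
\]
where $p_\mu=-i\partial_\mu$, $N=2^{[n/2]}$, $\mathcal S$ is the Schwartz space,
and $f$ acts by the Moyal product, $L(f)\psi=f\ast\psi$. The metric in these
data is flat.

Chamseddine \cite{Cham} asked whether this Dirac operator admits gravitational
fluctuations, from which gravity would follow by the spectral action principle
\cite{CC}. In the absence of such an operator he constructed an action from a
constrained $U(2,2)$ gauge theory and evaluated it to first order in $\theta$.
Related actions were later expanded to second order \cite{ACD}. On the side of
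spectral triples, the isospectral deformations \cite{CL,GIV} require the deformed
directions to be isometries, which for invertible $\theta$ leaves only constant
metrics on $\R^n$. Other constructions use a noncommutative Weyl factor or
vielbein \cite{CM,DS,ESW}, add an oscillator potential \cite{GW}, or extract an
effective metric from gauge fields \cite{Stein}. The closest work is that of
Gayral and Iochum \cite{GI}, who considered the ordinary Dirac operator of a
curved metric. They state that its commutator with $L(f)$, $f\in\mathcal S$, can
be bounded only if the vielbein commutes with $L(f)$, and regard this as an
obstruction to non-flat Moyal planes.

We shall show that the obstruction is absent for the algebra $\A$, and replace
it by a necessary and sufficient condition. The condition restricts the vielbein
only at infinity, so that all local fluctuations of the metric are allowed. We
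then examine the remaining axioms, evaluate the spectral action without
expanding in $\theta$, and relate its local form to the ADM mass.

Unless otherwise stated $\theta$ is invertible, so that $n$ is even. We write
$\la x\ra=(1+|x|^2)^{1/2}$, denote the Sobolev spaces by $H^k$, and denote by
$C_b^\infty$ the functions that are bounded with all their derivatives. Let
$e_a^\mu$ be a real vielbein with $e$ and $e^{-1}$ in $C_b^\infty$, and let $g$ be
its metric. We identify the $L^2$ spinors with $H$ through the factor
$(\det g)^{1/4}$. The Dirac operator of the Levi-Civita connection becomes
\[
D=E^\mu(x)p_\mu+B(x),\qquad E^\mu=\gamma^ae_a^\mu ,
\]
where $B\in C_b^\infty$ is linear in $\partial e$. It is self-adjoint on $H^1$,
and the graph norm of $D^k$ is equivalent to the norm of $H^k$. Left and right
Moyal multiplication by the coordinates are given by
\[
X=x-\tfrac12\theta p,\qquad Y=x+\tfrac12\theta p,\qquad
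[X^\mu,X^\nu]=i\theta^{\mu\nu},\qquad [X^\mu,Y^\nu]=0 .
\]
If $f(x)=\int\hat f(k)e^{ik\cdot x}dk$ then
$(f\ast\psi)(x)=\int\hat f(k)e^{ik\cdot x}\psi(x+\frac12\theta k)\,dk$. Hence
$L(f)$ has Weyl symbol $f(x-\frac12\theta p)$ and integral kernel
\[
\Phi(x,y)\,\kappa(y-x),\qquad \Phi(x,y)=e^{2ix\cdot\theta^{-1}y},\qquad
\kappa(v)=\frac{2^n}{|\det\theta|}\,\hat f(2\theta^{-1}v).
\]

It is convenient to have a class of operators modelled on this kernel. Let
$\K^s$ consist of the operators with kernel $\Phi(x,y)k(x,y)$, where $k$ is a
smooth matrix function satisfying
\[
|\partial^\alpha k(x,y)|\le C_{\alpha,M}\la x\ra^s\la x-y\ra^{-M}
\qquad\text{for all }\alpha,M .
\]
Thus $L(f)\in\K^0$. The class $\K^s$ is stable under adjoints and under
multiplication by $C_b^\infty$. Differentiating $\Phi$ shows that $X T$ and
$[p,T]$ are obtained from $T$ by the substitutions
\[
k\to\left(x-y+\tfrac i2\theta\partial_x\right)k,\qquad
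k\to\left(2\theta^{-1}(y-x)-i\partial_x-i\partial_y\right)k .
\]
Therefore $\K^s$ is stable under multiplication by $X$ on either side, and under
commutators with $x$, $p$ and $Y$. Multiplication by $x$, or by
\begin{equation}
p=2\theta^{-1}(x-X), \label{p}
\end{equation}
raises $s$ by one.

We record four consequences. First, by Schur's test and the stability under
$[p,\cdot\,]$, the elements of $\K^0$ are bounded on every $H^k$, and those of
$\K^s$ with $s<0$ are compact on $H$. Second, for integers $k,l\ge0$, an element
of $\K^{k+l}$ is a finite sum of terms $x^\alpha Tx^\beta$ with $T\in\K^0$,
$|\alpha|\le k$, $|\beta|\le l$. Substituting $x=X+\frac12\theta p$ and absorbing
the factors $X$ into $T$ shows that it maps $H^l$ boundedly to $H^{-k}$. Third,
$L(f)\la p\ra^{-2k}$ is of trace class for $k>n$, because
$(1+x^2+p^2)^kL(f)\in\K^{2k}$ and $(1+x^2+p^2)^{-k}$ is of trace class. Fourth, let
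$\mathcal J$ denote the operators with Schwartz kernel. Then $\varphi T$ and
$T\varphi$ lie in $\mathcal J$ whenever $T\in\K^s$ and $\varphi\in C_c^\infty$.

We now substitute (\ref{p}) into the Dirac operator. This gives
\begin{equation}
D=W+Z,\qquad W=2\gamma^aw_a(x),\qquad w_a(x)=e_a^\mu(x)\,(\theta^{-1}x)_\mu ,
\label{split}
\end{equation}
where $Z=B-2E^\mu(\theta^{-1}X)_\mu$ preserves each $\K^s$ when applied on either
side. Thus $[Z,L(f)]$ is always bounded, and the derivative in $D$ has been
traded for a multiplication operator. This leads to the first result.

\medskip\noindent
\textit{(I) The commutator $[D,L(f)]$ is bounded for all $f\in\A$ if and only if it
is bounded for one nonzero $f\in\A$, and this happens if and only if}
\begin{equation}
\sup_{z\in\R^n}\int_{|x-z|<1}\int_{|y-z|<1}|w(x)-w(y)|^2\,dx\,dy<\infty .
\label{bmo}
\end{equation}

\medskip
A condition of this type characterizes the functions having bounded commutator
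with the Bergman or the Fock projection \cite{BBCZ,Bauer}. The Fock projection is
$L(f)$ for a suitable Gaussian $f$. We give a direct proof for general $f$. By
(\ref{split}) we need only study $[W,L(f)]$, whose kernel is
$(W(x)-W(y))\Phi(x,y)\kappa(y-x)$. By applying the triangle inequality along
chains of overlapping balls, one sees that (\ref{bmo}) does not depend on the
radius chosen, and that it implies
\[
\|w(x)-w(y)\|_{L^2(Q_i\times Q_j)}\le C\la i-j\ra
\]
for the unit cubes $Q_i$, $i\in\mathbb{Z}^n$. The block of $[W,L(f)]$ between
$Q_j$ and $Q_i$ then has Hilbert--Schmidt norm $O(\la i-j\ra^{-M})$ for every $M$,
and Schur's test proves boundedness.

Conversely, suppose that $[W,L(f)]$ is bounded for some $f\ne0$. Translating $x$
and $y$ by $z$ changes $\Phi$ by a phase depending on $x$ times a phase depending
on $y$. Hence the operators with kernels
\[
\left(W(x+z)-W(y+z)\right)\Phi(x,y)\,\kappa(y-x),\qquad z\in\R^n,
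\]
all have the same norm. Choose $v$ and $\epsilon$ so that $\kappa$ has no zero
within distance $4\epsilon$ of $v$. Let $\varphi$ be a smooth function supported
in $|x|<2\epsilon$ and equal to one on $|x|\le\epsilon$. Multiply the kernels by
\[
\varrho(x,y)=\frac{\varphi(x)\varphi(y-v)}{\Phi(x,y)\,\kappa(y-x)}\in
C_c^\infty(\R^{2n}).
\]
Since $\varrho$ is a superposition of products of plane waves, this multiplies
the operator norm by at most $\|\hat\varrho\|_{L^1}$. The new kernel is
$\varphi(x)(W(x+z)-W(y+z))\varphi(y-v)$. It has rank at most $2N$, so its
Hilbert--Schmidt norm is also bounded uniformly in $z$. We obtain
\[
\sup_z\int_{|x-z|<\epsilon}\int_{|y-z-v|<\epsilon}|w(x)-w(y)|^2\,dy\,dx<\infty .
\]
Comparing two points $x,x'$ of the first ball through the point $y$ gives
(\ref{bmo}) with radius $\epsilon$. This proves (I).

Condition (\ref{bmo}) holds whenever $|\partial e|\le C\la x\ra^{-1}$, because $w$
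is then Lipschitz. It therefore covers asymptotically conical vielbeins, and the
asymptotically flat ones defined by
\begin{equation}
|\partial^\alpha(e-1)|\le C_\alpha\la x\ra^{-\tau-|\alpha|}
\qquad\text{for all }\alpha, \label{af}
\end{equation}
with $\tau>0$. In particular $e$ may be arbitrary on any bounded region. The
argument of \cite{GI} rests on the term $[e_a^\mu,L(f)]\partial_\mu$, which appears
to be of first order. However $L(f)$ confines $X$, and by (\ref{p}) the momentum
is then tied to the position. The conclusion of \cite{GI} is correct for plane
waves, since $[D,L(e^{ik\cdot x})]$ contains a derivative with coefficient
$E^\mu(x)-E^\mu(x+\frac12\theta k)$. We therefore work with $\A$ itself, and do
not adjoin the plane waves as is done in \cite{GGISV}.

Degenerate $\theta$ can be reduced to the case just treated. Use coordinates
$(x,u)$ in which the $u^\alpha$ are central and $\theta$ is invertible in the $x$
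directions, and take $f$ of compact support in $u$. Conjugation by
$e^{i\lambda\cdot u}$ fixes $L(f)$ and adds $\lambda_\alpha E^\alpha$ to $D$.
Boundedness thus forces $[E^\alpha,L(f)]=0$, and the form of the kernel shows that
$E^\alpha$ is independent of $x$. Then
$[E^\alpha p_\alpha,L(f)]=-iE^\alpha L(\partial_\alpha f)$ is bounded, and the rest
of the commutator acts at fixed $u$. The criterion is therefore that the
components $e_a^\alpha$ depend on $u$ alone, and that (\ref{bmo}) holds in the $x$
directions, locally uniformly in $u$.

We return to invertible $\theta$ and consider the other axioms. Let $\Gamma$ be
the chirality and $J$ the charge conjugation. These are the operators of flat
space, and they have the usual commutation relations with $D$. One has
$JL(f)J^{-1}=R(\bar f)$, where $R$ is right Moyal multiplication.

\medskip\noindent
\textit{(II) Suppose that $\partial w\in C_b^\infty$, as is the case under
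(\ref{af}). Then $(\A,H,D)$ is a regular even spectral triple of dimension $n$,
with real structure $J$. The first order condition holds in the form}
\[
[[D,L(f)],R(f')]\in\mathcal J,\qquad f,f'\in\A .
\]
\textit{These double commutators all vanish if and only if $e$ is constant.}

\medskip
This relaxation of the first order condition, to infinitesimals of infinite
order, is the one introduced for quantum spheres and $SU_q(2)$ \cite{DLPS,DLSSV}.
To prove (II), note first that $(D_0+i)(D+i)^{-1}$ is bounded with bounded
inverse. The singular values of $L(f)(D+i)^{-1}$ are thus comparable with those
of the flat triple, which has dimension $n$ \cite{GGISV}.

The hypothesis gives $[W,L(f)]\in\K^0$, and hence $[D,L(f)]\in\K^0$. In
\[
D^2=4|w|^2+WZ+ZW+Z^2
\]
the last three terms map $\K^s$ to $\K^{s+1}$ when applied on either side. The
first term is a scalar, and its commutator with an element of $\K^s$ multiplies
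the kernel by $4(w(x)-w(y))\cdot(w(x)+w(y))$. This factor and all its derivatives
are $O(\la x\ra\la x-y\ra^2)$. Therefore $[D^2,\K^s]\subset\K^{s+1}$, and
\[
\la D\ra^{-k}\left((\mathrm{ad}\,D^2)^{k+l}\,T\right)\la D\ra^{-l}
\]
is bounded for $T\in\K^0$ and all $k,l\ge0$. This is the standard criterion for
$T$ to lie in the domain of all powers of $[|D|,\cdot\,]$ \cite{CM95}, and it
proves regularity.

Next let $T\in\K^0$, and multiply $TR(f')$ on both sides by monomials in $X$ and
$Y$. The factors $X$ commute with $R(f')$ and are absorbed by $T$. The factors
$Y$ are absorbed by $R(f')$, at the cost of commutators $[Y,T]\in\K^0$. The result
is always bounded. Since $X$ and $Y$ span the same space as $x$ and $p$, this means
that $TR(f')\in\mathcal J$. Taking adjoints gives $R(f')T\in\mathcal J$, and the
stated form of the first order condition follows. If the double commutators
vanish, we may let $f$ and $f'$ tend to coordinate functions, and obtain
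$[[D,X^\mu],Y^\nu]=0$ on $\mathcal S$. Now
\begin{equation}
[D,X^\mu]=-iE^\mu-\tfrac i2\theta^{\mu\alpha}
\left(\partial_\alpha E^\rho\,p_\rho+\partial_\alpha B\right), \label{dX}
\end{equation}
so the first order part of $[[D,X^\mu],Y^\nu]$ is
$\frac14\theta^{\mu\alpha}\theta^{\nu\beta}\partial_\alpha\partial_\beta E^\rho p_\rho$.
Thus $e$ is affine and, being bounded, constant. The converse is the Leibniz
rule. This proves (II).

Orientability survives in a similar way. Under (\ref{af}), formula (\ref{dX})
shows that right multiplication by $[D,X^\mu]+i\gamma^\mu$ maps $\K^s$ to
$\K^{s-\tau}$. Hence
$L(f)\,\epsilon_{\mu_1\cdots\mu_n}[D,X^{\mu_1}]\cdots[D,X^{\mu_n}]$ differs by a
compact operator from its flat value, which is a multiple of $L(f)\Gamma$. Also,
$f\ast\psi\to f\psi$ in $\mathcal S$ as $\theta\to0$. So $L(f)$ and $[D,L(f)]$ tend
on $\mathcal S$ to the corresponding operators of the Riemannian manifold
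$(\R^n,g)$.

We can now apply the spectral action principle. Let $F$ be a real smooth cut-off
function of compact support which is constant near zero, and put
\[
F_2=\int_0^\infty F(u)\,du,\quad F_4=\int_0^\infty uF(u)\,du,\quad
F_6=\int_0^\infty u^2F(u)\,du .
\]
On a noncompact space one may either subtract the flat contribution \cite{ILV} or
localize the trace with an element of the algebra \cite{GI}. We begin with the
first method, and take $e-1$ of compact support. Then $V=D-D_0$ has compactly
supported coefficients, and $[V,L(f)]\in\mathcal J$. For a self-adjoint one-form
$\rho=\sum L(f_j)[D,L(f_j')]$ the fluctuated operator is therefore
\[
D_A=D+\rho+J\rho J^{-1}=D+\rho_0+K,\qquad
\rho_0=\gamma^\mu\left(L(A_\mu)-R(A_\mu)\right),
\]
where $A_\mu=\mathrm{Im}\sum f_j\ast\partial_\mu f'_j$ and $K\in\mathcal J$. The
quadratic term that accompanies a failure of the first order condition \cite{CCS}
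lies in $\mathcal J$ by (II), and may be included in $K$. The action is
\[
I(e,A)=\Tr\left(F(D_A^2/\Lambda^2)-F(D_0^2/\Lambda^2)\right).
\]
The trace exists. Indeed, write $F=F\tilde F$ with $\tilde F\in C_c^\infty$, split
the difference by the product rule, and apply Duhamel's formula to each part. The
perturbation $V+\rho_0+K$ then stands next to an operator that is smoothing to all
orders, and it is of trace class from $H^k$ to $H$ for large $k$.

\medskip\noindent
\textit{(III) At fixed $\theta$, as $\Lambda\to\infty$,}
\[
I(e,A)=I(e,0)+I(1,A)+O(\Lambda^{-\infty}).
\]
\textit{The gravitational part $I(e,0)$ is independent of $\theta$, and is exactly
invariant under compactly supported diffeomorphisms and spin rotations.}

\medskip
Here $I(1,A)$ is the Moyal gauge action of flat space, whose heat kernel
coefficients were studied in \cite{GI,Vas}. The term $I(e,0)$ involves only $D$,
and has the classical expansion \cite{CC,Gilkey}. For $n=4$ this reads
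\begin{align*}
I(e,0)={}&\frac{F_4\Lambda^4}{4\pi^2}\int(\sqrt g-1)\,d^4x
-\frac{F_2\Lambda^2}{48\pi^2}\int R\sqrt g\,d^4x\\
&-\frac{F(0)}{320\pi^2}\int C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\sqrt g\,d^4x
+O(\Lambda^{-\infty}).
\end{align*}
A compactly supported diffeomorphism or spin rotation replaces $D$ by $UDU^*$,
where $U$ is unitary and $U-1$ has compact support. Then $(U-1)F(D^2/\Lambda^2)$ is
of trace class, and invariance follows from cyclicity. Moreover
$UL(f)U^*-L(f)\in\mathcal J$, so these transformations preserve the
representation of $\A$ modulo infinitesimals of infinite order.

To prove the splitting, let $U_3,U_2,U_1,U_0$ be the unitary groups generated by
$D_A$, $D_0+\rho_0$, $D$, $D_0$ respectively. They are bounded on every $H^k$,
uniformly in $t$. The combination $M=U_3-U_2-U_1+U_0$ satisfies
\begin{align*}
M(t)&=i\int_0^tU_3(t-s)\,G(s)\,ds,\\
G&=\rho_0(U_1-U_0)+V(U_2-U_0)+K(U_1+U_2-U_0).
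\end{align*}
Applying Duhamel's formula once more, the first two terms of $G(s)$ are
\[
i\int_0^s\rho_0\,U_0(s-r)\,V\,U_1(r)\,dr,\qquad
i\int_0^sV\,U_0(s-r)\,\rho_0\,U_2(r)\,dr .
\]
Let $\varphi_t$ be a dilate of a fixed cut-off, equal to one within distance
$|t|+1$ of the support of $V$. Finite propagation speed gives
\[
\rho_0U_0(t)V=(\rho_0\varphi_t)\,U_0(t)V,\qquad
VU_0(t)\rho_0=VU_0(t)\,(\varphi_t\rho_0).
\]
The factors in brackets lie in $\mathcal J$, with seminorms growing polynomially
in $t$. Every term of $M(t)$ thus contains a factor that is of trace class between
any two Sobolev spaces. After the integrations are rescaled to a fixed simplex, a
derivative in $t$ only inserts a generator next to its own group, and this is
absorbed by that factor. It follows that $\mu(t)=\Tr\,M(t)$ is smooth, that all
its derivatives are polynomially bounded, and that $\mu(0)=0$. Write
$F(\lambda^2)=\int\check F(t)e^{it\lambda}dt$. Since $F$ is constant near zero, all
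moments of $\check F$ of positive order vanish. Taylor's formula gives
\[
I(e,A)-I(e,0)-I(1,A)=\int\check F(t)\,\mu(t/\Lambda)\,dt=O(\Lambda^{-\infty}),
\]
which proves (III).

The absence of mixed terms in (III) shows that the limits $\Lambda\to\infty$ and
$\theta\to0$ must be treated with care. The passage between them is described by
the local action
\[
I_\theta(f,\Lambda)=\Tr\left(L(f)\,F(D^2/\Lambda^2)\right),
\]
for which we again allow any $e$ with $e,e^{-1}\in C_b^\infty$. It is even in
$\theta$, as one sees by conjugating with $J$. Put $\hbar=\Lambda^{-1}$ and
$\xi=\hbar p$. The Weyl symbol of $\hbar^2D^2$ is
$\sigma_0+\hbar\sigma_1+\hbar^2\sigma_2$. Here $\sigma_0=g^{\mu\nu}\xi_\mu\xi_\nu$ is
scalar, and each term of $\sigma_1$ and $\sigma_2$ contains a derivative of $e$.

We use the semiclassical functional calculus \cite[Theorem 8.7]{DSj}, whose proof
is unchanged by matrix lower order terms when $\sigma_0$ is scalar. It states that
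$F(\hbar^2D^2)$ has Weyl symbol
\[
q=\sum_{j<M}\hbar^jq_j+\hbar^Mr_M,\qquad q_0=F(\sigma_0),
\]
where $r_M$ and its derivatives are $O(\la\xi\ra^{-k})$ for every $k$, uniformly in
$x$ and in small $\hbar$. Each $q_j$ is a finite sum of derivatives
$F^{(l)}(\sigma_0)$ multiplied by polynomials in the $\sigma_i$ and their
derivatives. In particular it is supported in a fixed ball $|\xi|\le C$. Each
power of $\hbar$ in the composition of symbols brings one $x$-derivative, so for
$j\ge1$ every term of $q_j$ contains a derivative of $e$.

For a Schwartz symbol $q$, the trace of its product with $L(f)$ is the phase space
integral of the product of the two symbols. This extends to the present $q$ by
inserting a cut-off $\varphi(\epsilon x)$. The corresponding operators, multiplied
by $\la p\ra^{2k}$, are uniformly bounded and converge weakly as $\epsilon\to0$,
while $L(f)\la p\ra^{-2k}$ is of trace class. Changing variable to
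$y=x-\frac12\Lambda\theta\xi$ we obtain the following expansion.

\medskip\noindent
\textit{(IV) For every $M$ and large $\Lambda$,}
\begin{align}
I_\theta(f,\Lambda)={}&\frac{\Lambda^n}{(2\pi)^n}\sum_{j<M}\Lambda^{-j}
\int f(y)\,\mathrm{tr}\,q_j\left(y+\tfrac12\Lambda\theta\xi,\,\xi\right)dy\,d\xi
\nonumber\\
&+O\left(\Lambda^{n-M}\|f\|_{L^1}\right), \label{master}
\end{align}
\textit{where the constant in the remainder is independent of $\theta$.}

\medskip
The $q_j$ are the classical symbols, and setting $\theta=0$ in the sum gives the
Seeley--DeWitt expansion. For small $\Lambda\theta$ one finds local corrections.
In four dimensions, for example, Taylor expansion of $f$ turns the term $j=0$ into
\[
\frac{\Lambda^4}{4\pi^2}\int d^4x\sqrt g\left(F_4f+\frac{F_6\Lambda^2}{32}\,
g_{\mu\nu}\theta^{\mu\alpha}\theta^{\nu\beta}\partial_\alpha\partial_\beta f\right)
+O(\Lambda^8|\theta|^4).
\]
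In general (\ref{master}) says that a mode of momentum $p$ localized by the
algebra at $y$ feels the metric at $y+\frac12\theta p$. This is the dipole picture
behind ultraviolet--infrared mixing \cite{BS,MVS}. At fixed $\theta$ and large
$\Lambda$ the local action must therefore probe the metric at infinity, and we now
determine what it measures there.

Let $n\ge4$ and let $e$ satisfy (\ref{af}) with $\tau>n-3$. Lowering $\tau$ if
necessary, we assume $\tau<n-2$. Write $g=\delta+h$, and suppose that the scalar
curvature is integrable. Then the ADM mass
\[
m=\frac1{2(n-1)|S^{n-1}|}\lim_{r\to\infty}\int_{|x|=r}
\left(\partial_\mu h_{\mu\nu}-\partial_\nu h_{\mu\mu}\right)\frac{x^\nu}{r}\,dS
\]
exists and is independent of the asymptotically flat chart \cite{Bartnik}. For
$n=4$ our range $\tau>1$ is the full range of that theorem.

The trace of the Moyal algebra singles out the volume form $d^nx$, so it is natural
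to use coordinates in which $\det g=1$ outside a compact set. These always exist,
by a radial version of Moser's argument. For $\omega\in S^{n-1}$ define
\[
\tilde r^{\,n}=n\int_0^r\sqrt{g}\,(s\omega)\,s^{n-1}ds .
\]
Then $\tilde r-r$ is a symbol of order $1-\tau$ for $r\ge1$. The map
$r\omega\to\tilde r\omega$, interpolated with the identity on a large ball, is a
diffeomorphism that preserves the decay of $h$ and achieves $\det g=1$ at large
distance. Following \cite{DFR} we also restore rotational symmetry by averaging
over the orbit $O\theta O^T$, $O\in SO(n)$, and we denote this average by a bar.
Finally, let
\[
I^{\mathrm{flat}}(f,\Lambda)=\frac{N\Lambda^n}{(2\pi)^n}\int F(|\xi|^2)\,d\xi\int f\,dx
\]
be the exact value of the local action for $D_0$.

\medskip\noindent
\textit{(V) Under these assumptions, with $\det g=1$ outside a compact set,}
\begin{equation}
\overline{I_\theta}(f,\Lambda)=I^{\mathrm{flat}}(f,\Lambda)
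-m\,\frac{NF_2\Lambda^2}{8\pi^n}\int_{S^{n-1}}\frac{d\omega}{|\theta\omega|^{n-2}}
\int f\,dx+o(\Lambda^2). \label{mass}
\end{equation}
\textit{Suppose that $\theta=\vartheta\Omega$, with $\Omega$ an orthogonal complex
structure, and that the metric is compatible with the symplectic form, in the
sense that $g\Omega g=\Omega$. Then (\ref{mass}) holds without averaging, with $m$
replaced by $(n-1)m$.}

\medskip
To prove this we take $M=n$ in (\ref{master}). Since $2\tau>\tau+1$, the
description of the $q_j$ gives
\begin{align*}
q_0&=F(|\xi|^2)-F'(|\xi|^2)\,h_{\mu\nu}(x)\,\xi^\mu\xi^\nu+O(\la x\ra^{-\tau-1}),\\
q_j&=O(\la x\ra^{-\tau-1}),\qquad j\ge1,
\end{align*}
with all terms supported in $|\xi|\le C$. Put $z=\frac12\Lambda\theta\xi$. By
Peetre's inequality both $\la y+z\ra^{-\tau-1}$ and $|h(y+z)-h(z)|$ are
$O(\la y\ra^{\tau+2}\la z\ra^{-\tau-1})$. The powers of $y$ are absorbed by $f$.
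Because $\tau+1<n$, the integral of $\la z\ra^{-\tau-1}$ over $|\xi|\le C$ is
$O(\Lambda^{-\tau-1})$. Therefore, uniformly on the orbit of $\theta$,
\begin{equation}
I_\theta-I^{\mathrm{flat}}=-\frac{N\Lambda^n}{(2\pi)^n}\int f\,dx
\int F'(|\xi|^2)\,h_{\mu\nu}(z)\,\xi^\mu\xi^\nu\,d\xi+O(\Lambda^{n-1-\tau}),
\label{linear}
\end{equation}
and the error is $o(\Lambda^2)$.

Let $\alpha(r)$ be the mean over the sphere $|x|=r$ of the radial component
$h_{rr}$, and let $\beta(r)$ be the mean of the tangential trace
$h_{\mu\mu}-h_{rr}$. Applying the divergence theorem to the vector field
$h_{\mu\nu}x^\nu/r$ shows that the mean of $(\partial_\mu h_{\mu\nu})x^\nu/r$ is
$\alpha'+((n-1)\alpha-\beta)/r$. The mean of $\partial_rh_{\mu\mu}$ is
$\alpha'+\beta'$. Hence
\[
2(n-1)m=\lim_{r\to\infty}r^{n-2}\left((n-1)\alpha-\beta-r\beta'\right).
\]
The condition $\det g=1$ gives $\alpha+\beta=O(r^{-2\tau})=o(r^{2-n})$. Eliminating
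$\alpha$, we find $r^{-1}(r^n\beta)'\to-2(n-1)m$, and by integration
\begin{equation}
r^{n-2}\beta(r)\to-(n-1)m . \label{beta}
\end{equation}
Notice that this holds even when $h$ itself decays more slowly than $r^{2-n}$.

The antisymmetry of $\theta$ makes $z$ orthogonal to $\xi$. Replacing $\theta$ by
$O\theta O^T$ and $\xi$ by $O\xi$ rotates the two vectors together, and $SO(n)$ is
transitive on orthonormal pairs. The average therefore replaces
$h_{\mu\nu}(z)\xi^\mu\xi^\nu$ in (\ref{linear}) by $|\xi|^2\beta(|z|)/(n-1)$. The
function $r^{n-2}\beta(r)$ is bounded, and $|\xi|^{4-n}$ is locally integrable. So
(\ref{beta}) and dominated convergence give
\[
\lim_{\Lambda\to\infty}\frac{\overline{I_\theta}-I^{\mathrm{flat}}}{\Lambda^2}
=\frac{Nm}{4\pi^n}\int f\,dx\int F'(|\xi|^2)\,|\xi|^2\,|\theta\xi|^{2-n}d\xi .
\]
The radial integral is $\int_0^\infty F'(s^2)s^3ds=-\frac12F_2$, and (\ref{mass})
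follows.

In the compatible case $\det g=1$ is automatic, and $g\Omega g=\Omega$ implies
$\Omega^Th\Omega=-h+O(|h|^2)$. Since $\xi$ is parallel to $\Omega z$, we have
\[
h_{\mu\nu}(z)\xi^\mu\xi^\nu=-|\xi|^2h_{rr}(z)+O(\la z\ra^{-2\tau}).
\]
As $\xi$ runs over a sphere so does $z$. The angular integration in (\ref{linear})
thus produces $-|\xi|^2\alpha$, which equals $|\xi|^2\beta$ up to an error already
estimated. This is $n-1$ times the previous expression, and (V) is proved.

In four dimensions let $\pm i\vartheta_1$, $\pm i\vartheta_2$ be the eigenvalues of
$\theta$. The angular integral in (\ref{mass}) is $2\pi^2/\ell^4$, where
\[
\ell^4=\frac{\vartheta_1^2-\vartheta_2^2}{\log(\vartheta_1^2/\vartheta_2^2)},
\]
with $\ell^4=\vartheta_1^2$ when $\vartheta_1^2=\vartheta_2^2$. We arrive at
\[
\overline{I_\theta}(f,\Lambda)=\int d^4x\,f\left(\frac{F_4\Lambda^4}{4\pi^2}
-\frac{F_2\Lambda^2}{48\pi^2}\,\mathcal R\right)+o(\Lambda^2),\qquad
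\mathcal R=\frac{48\,m}{\ell^4}.
\]
On a four-manifold the quantity in the position of $\mathcal R$ is the scalar
curvature, and in noncommutative geometry this coefficient serves as its
definition \cite{CMar}. The averaged scalar curvature of a curved Moyal space is
thus a constant, equal to the ADM mass in units fixed by $\theta$. It is singular
as $\theta\to0$ when $m\neq0$, and cannot be seen at any order of an expansion in
$\theta$. If the ordinary scalar curvature of $g$ is nonnegative, the positive
mass theorem \cite{Witten,Bartnik} shows that $\mathcal R\ge0$, with equality only
when $g$ is flat.

To conclude, the Dirac operator of $\R^n_\theta$ has gravitational fluctuations,
and they are characterized by (\ref{bmo}). They involve no field other than the
vielbein, and for compactly supported fluctuations the spectral action is that of
ordinary gravity, with exact general covariance. The price is that the first
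order and orientability conditions hold only up to infinitesimals, and (II) shows
that for the first order condition this is unavoidable among Dirac operators of
ordinary vielbeins. The algebra is sensitive to the local metric while
$\Lambda|\theta|$ is small compared with the scale on which the metric varies, and
at larger $\Lambda$ its leading terms retain only data at infinity. We have not
determined the coupling of the gauge field to gravity at fixed $\Lambda\theta$, nor
the behaviour of Connes' distance as $\theta\to0$, and the Lorentzian theory
remains to be studied.

\begin{thebibliography}{99}
\bibitem{Connes} A. Connes, \textit{Noncommutative Geometry}, Academic Press, 1994.
\bibitem{GGISV} V. Gayral, J. M. Gracia-Bond\'{\i}a, B. Iochum, T. Sch\"ucker and
J. C. V\'arilly, \textit{Moyal planes are spectral triples}, hep-th/0307241.
\bibitem{Cham} A. H. Chamseddine, \textit{Noncommutative gravity}, presented at
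TH-2002, Paris, preprint CAMS/03-02 (2003).
\bibitem{CC} A. H. Chamseddine and A. Connes, Commun. Math. Phys. \textbf{186}
(1997) 731.
\bibitem{ACD} P. Aschieri, L. Castellani and M. Dimitrijevi\'c, Phys. Rev. D
\textbf{87} (2013) 024017.
\bibitem{CL} A. Connes and G. Landi, Commun. Math. Phys. \textbf{221} (2001) 141.
\bibitem{GIV} V. Gayral, B. Iochum and J. C. V\'arilly, \textit{Dixmier traces on
noncompact isospectral deformations}, hep-th/0507206.
\bibitem{CM} A. Connes and H. Moscovici, J. Amer. Math. Soc. \textbf{27} (2014) 639.
\bibitem{DS} L. D\c{a}browski and A. Sitarz, \textit{Curved noncommutative torus
and Gauss--Bonnet}, arXiv:1204.0420.
\bibitem{ESW} M. Eckstein, A. Sitarz and R. Wulkenhaar, \textit{The Moyal sphere},
arXiv:1601.05576.
\bibitem{GW} V. Gayral and R. Wulkenhaar, \textit{Spectral geometry of the Moyal
plane with harmonic propagation}, arXiv:1108.2184.
\bibitem{Stein} H. Steinacker, Class. Quantum Grav. \textbf{27} (2010) 133001.
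\bibitem{GI} V. Gayral and B. Iochum, \textit{The spectral action for Moyal
planes}, hep-th/0402147.
\bibitem{BBCZ} D. B\'ekoll\'e, C. A. Berger, L. A. Coburn and K. H. Zhu, J. Funct.
Anal. \textbf{93} (1990) 310.
\bibitem{Bauer} W. Bauer, Integral Equations Operator Theory \textbf{52} (2005) 1.
\bibitem{DLPS} L. D\c{a}browski, G. Landi, M. Paschke and A. Sitarz, C. R. Math.
Acad. Sci. Paris \textbf{340} (2005) 819.
\bibitem{DLSSV} L. D\c{a}browski, G. Landi, A. Sitarz, W. van Suijlekom and
J. C. V\'arilly, Commun. Math. Phys. \textbf{259} (2005) 729.
\bibitem{CM95} A. Connes and H. Moscovici, Geom. Funct. Anal. \textbf{5} (1995)
174, Appendix B.
\bibitem{ILV} B. Iochum, C. Levy and D. Vassilevich, \textit{Global and local
aspects of spectral actions}, arXiv:1201.6637.
\bibitem{CCS} A. H. Chamseddine, A. Connes and W. D. van Suijlekom, J. Geom. Phys.
\textbf{73} (2013) 222.
\bibitem{Vas} D. V. Vassilevich, \textit{Heat kernel, effective action and
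anomalies in noncommutative theories}, hep-th/0507123.
\bibitem{Gilkey} P. B. Gilkey, \textit{Invariance Theory, the Heat Equation and
the Atiyah--Singer Index Theorem}, CRC Press, 1995.
\bibitem{DSj} M. Dimassi and J. Sj\"ostrand, \textit{Spectral Asymptotics in the
Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{BS} D. Bigatti and L. Susskind, Phys. Rev. D \textbf{62} (2000) 066004.
\bibitem{MVS} S. Minwalla, M. Van Raamsdonk and N. Seiberg, JHEP \textbf{02}
(2000) 020.
\bibitem{Bartnik} R. Bartnik, Comm. Pure Appl. Math. \textbf{39} (1986) 661.
\bibitem{DFR} S. Doplicher, K. Fredenhagen and J. E. Roberts, Commun. Math. Phys.
\textbf{172} (1995) 187.
\bibitem{CMar} A. Connes and M. Marcolli, \textit{Noncommutative Geometry, Quantum
Fields and Motives}, American Mathematical Society, 2008, Definition 1.147.
\bibitem{Witten} E. Witten, Commun. Math. Phys. \textbf{80} (1981) 381.
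\end{thebibliography}

\end{document}
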